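\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dmu}{\,d\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Strong $A_\infty$--weights: a short proof]{A short proof that strong $A_\infty$--weights are $A_\infty$--weights on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 30L10}
\keywords{metric doubling measure, Muckenhoupt weights, Poincar\'e inequality, strong $A_\infty$--weight}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Korte and Maasalo that strong $A_\infty$--weights are Muckenhoupt weights on Ahlfors $Q$--regular spaces, $Q>1$, with a Poincar\'e inequality. The proof compares the measures of sets directly, by means of Fubini's theorem, H\"older's inequality and the $5r$--covering lemma. It applies to every metric doubling measure, without assuming that there is a density.
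\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the following theorem of Korte and Maasalo \cite{KM}: on an Ahlfors $Q$--regular metric space with a weak $(1,1)$--Poincar\'e inequality, strong $A_\infty$--weights belong to $A_\infty$. We add no hypothesis such as completeness or local compactness. We do take $Q>1$. The arXiv version of \cite{KM} admits $Q=1$ in its standing assumptions, but its proof needs $Q>1$, and for $Q=1$ the statement is false; see Example~\ref{ex:line}.

Strong $A_\infty$--weights and the Euclidean case of the theorem go back to David and Semmes \cite{DS}, \cite{Se}, and the metric case was raised as a question by Costea \cite{Co}. The proof in \cite{KM} smooths the weight with a partition of unity, obtains a reverse H\"older inequality from a modulus estimate, improves it by the Gehring lemma \cite{Ge}, converts it into an estimate for sets, and takes a weak limit. The other closely related result is the theorem of Heinonen and Koskela \cite[Theorem 7.11]{HK} on measures pulled back by quasisymmetric maps. There the reverse H\"older inequality is reached through a maximal function and differentiation of measures, and the Gehring lemma is again applied.

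Our observation is that no reverse H\"older inequality is needed. Integrating an isoperimetric estimate over the level sets of a distance function gives
\[
\Big(\frac{\mu(E)}{\mu(B)}\Big)^{1-1/Q}+\Big(\frac{\nu(B\setminus E)}{\nu(B)}\Big)^{1/Q}\geq c
\]
for every Borel subset $E$ of a ball $B$, where $\mu$ is the regular measure and $\nu$ is the weighted one. One covering argument then finishes the proof. Thus we use no approximating weights, moduli, maximal functions, Lebesgue points or weak limits, and we do not use the Gehring lemma.

The individual devices are known. Testing the Poincar\'e inequality with the deformed distance is an idea from \cite{Ge} and \cite{HK}. The integration over levels is a coarea inequality at a fixed scale, as in Tessera \cite[Lemma 3.3]{Te}; see also Bobkov and Houdr\'e \cite{BH}, and Caputo and Cavallucci \cite{CC} for the link between Poincar\'e inequalities and separating sets. The covering argument is a shortened form of the one of Str\"omberg and Torchinsky \cite{ST}, and is akin to the ink spots lemma of Krylov and Safonov \cite{KS}. In \cite[Section 4]{KM} that argument comes after the main theorem and serves to pass from $A_\infty$ to $A_p$. Here its hypothesis is verified at the outset.

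The Euclidean descriptions of $A_\infty$ need not agree on a metric space; see \cite{ST}, \cite{KM} and, more recently, Prats \cite{Pr}. In the last section we therefore show that the same proof also gives the $A_p$--condition and the reverse H\"older inequality, and we discuss the hypotheses.

\section{Preliminaries}

\subsection{Assumptions on the measure}
Balls in the metric space $(X,d)$ are open, and $aB=B(x,ar)$ when $B=B(x,r)$. All measures are Borel regular, and positive and finite on balls. They are therefore outer regular: the measure of a set is the infimum of the measures of the open sets containing it. A measure $\nu$ is \emph{doubling} if $\nu(2B)\leq c_D\nu(B)$ for every ball $B$. Throughout, $Q>1$ and $\mu$ is a measure with
\[
c_A^{-1}r^Q\leq\mu(B(x,r))\leq c_Ar^Q,\qquad x\in X,\ r>0.
\]
In particular, $\mu$ is doubling and $X$ is separable.

We use the $5r$--covering lemma \cite[Theorem 1.2]{He}: from any family of balls with bounded radii one can select disjoint balls $B_i$ so that the balls $5B_i$ cover the union of the family. By separability the selection is countable.

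The letters $C$ and $c$ stand for positive constants that may change from line to line. They depend only on $Q$ and on the constants $c_A$, $c_D$, $c_P$, $\lambda$ and $C_0$ of this section.

\subsection{Poincar\'e inequality}
A Borel function $g\geq0$ is an \emph{upper gradient} of $\varphi$ if $|\varphi(x)-\varphi(y)|\leq\int_\gamma g\,ds$ whenever $\gamma$ is a rectifiable curve from $x$ to $y$. We assume the weak $(1,1)$--Poincar\'e inequality
\[
\frac1{\mu(B)}\int_B|\varphi-\varphi_B|\dmu\leq\frac{c_Pr}{\mu(\lambda B)}\int_{\lambda B}g\dmu
\]
for all balls $B=B(x,r)$, where $\varphi_B$ is the $\mu$--average over $B$. We need it only for Lipschitz functions $\varphi$ with bounded support, and only through the following isoperimetric estimate.

\begin{lemma}\label{lem:collar}
Let $B$ be a ball of radius $r$, let $\frac14B\subset A\subset\frac12B$, and let $0<t<r/4$. Then the collar $S=\{x:0<\dist(x,A)<t\}$ satisfies
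\[
\mu(S)\geq c\,t\,\mu(B)^{1-1/Q}.
\]
\end{lemma}

\begin{proof}
The function $\varphi=\max\{0,1-\dist(\cdot,A)/t\}$ equals $1$ on $\frac14B$ and $0$ outside $B$. Along a curve parametrized by arc length it is $1/t$--Lipschitz, with derivative zero at almost every point where it takes an extreme value $0$ or $1$. Hence $\chi_S/t$ is an upper gradient of $\varphi$. With $\kappa=(2c_A^2)^{1/Q}$ we have $\mu(\kappa B)\geq2\mu(B)$, so $\varphi_{\kappa B}\leq\frac12$ and
\[
\tfrac12\mu(\tfrac14B)\leq\int_{\kappa B}|\varphi-\varphi_{\kappa B}|\dmu\leq C\,\frac rt\,\mu(S).
\]
The regularity of $\mu$ gives the claim.
\end{proof}

\subsection{$A_p$--weights}
Let $\omega\geq0$ be integrable on balls, and put $d\nu=\omega\dmu$. Then $\omega\in A_\infty$ means that for some $M,\alpha>0$ we have
\[
\frac{\nu(E)}{\nu(B)}\leq M\Big(\frac{\mu(E)}{\mu(B)}\Big)^{\alpha}
\]
whenever $E$ is a measurable subset of a ball $B$. For $1<p<\infty$, $\omega\in A_p$ means that $\omega_B\big((\omega^{-1/(p-1)})_B\big)^{p-1}$ is bounded uniformly in $B$.

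\subsection{Strong $A_\infty$--weights}
A doubling measure $\nu$ is a \emph{metric doubling measure} if there are a metric $\delta$ on $X$ and a constant $C_0$ with
\begin{equation}\label{eq:delta}
C_0^{-1}\nu\big(B(x,d(x,y))\big)^{1/Q}\leq\delta(x,y)\leq C_0\,\nu\big(B(x,d(x,y))\big)^{1/Q}
\end{equation}
for all $x\neq y$. The definition in \cite{KM} uses the sum of the measures of $B(x,d(x,y))$ and $B(y,d(x,y))$, which is equivalent by doubling. A \emph{strong $A_\infty$--weight} is a density with respect to $\mu$ of such a measure.

Since $B(y,d(x,y))\subset B(x,2d(x,y))\setminus\{x\}$, we have $\delta(x,y)\to0$ as $y\to x$. Thus $\delta$--Lipschitz functions are continuous. Balls and $\dist$ always refer to the original metric $d$.

\section{Main result}

From now on $\nu$ is a metric doubling measure, not assumed to have a density. We begin with the inequality announced in the introduction.

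\begin{lemma}\label{lem:key}
For every ball $B$ and every Borel set $E\subset B$,
\[
\Big(\frac{\mu(E)}{\mu(B)}\Big)^{1-1/Q}+\Big(\frac{\nu(B\setminus E)}{\nu(B)}\Big)^{1/Q}\geq c.
\]
\end{lemma}

\begin{proof}
Enlarging $E$ does not increase the second term, so by the outer regularity of $\mu$ we may assume that $E$ is open. Let $r$ be the radius of $B$, let $0<t<r/4$, and put
\[
u(x)=\inf\{\delta(x,y):y\in\tfrac14B\}.
\]
The triangle inequality for $\delta$ gives $|u(x)-u(y)|\leq\delta(x,y)$. If $y\in\frac14B$ and $x\notin\frac12B$, then $B\subset B(y,5d(x,y))$. By \eqref{eq:delta} and doubling, it follows that $u\geq h:=c\,\nu(B)^{1/Q}$ outside $\frac12B$.

Hence Lemma~\ref{lem:collar} applies to $A=\{u<s\}$ for each $0<s<h$. A point $x$ of the collar of this set lies outside $A$ and at distance less than $t$ from a point of $A$, so
\begin{equation}\label{eq:levels}
x\in\tfrac34B\quad\text{and}\quad u(x)-C_0\,\nu(B(x,t))^{1/Q}<s\leq u(x).
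\end{equation}
The pairs $(x,s)$ satisfying \eqref{eq:levels} form a Borel set, as $u$ is continuous and $\nu(B(\cdot,t))$ is lower semicontinuous. Integrating the estimate of Lemma~\ref{lem:collar} over $0<s<h$ and applying Fubini's theorem to this set, we get
\begin{equation}\label{eq:coarea}
t\,\mu(B)^{1-1/Q}\nu(B)^{1/Q}\leq C\int_{\frac34B}\nu(B(x,t))^{1/Q}\dmu(x).
\end{equation}

For a Borel set $D\subset\frac34B$, let $D_t=\{y:\dist(y,D)<t\}\subset B$. By Fubini's theorem again,
\[
\int_D\nu(B(x,t))\dmu(x)=\int_{D_t}\mu(D\cap B(y,t))\,d\nu(y)\leq c_At^Q\nu(D_t),
\]
and so H\"older's inequality yields
\[
\int_D\nu(B(x,t))^{1/Q}\dmu(x)\leq C\,t\,\mu(D)^{1-1/Q}\nu(D_t)^{1/Q}.
\]
We use this in \eqref{eq:coarea} on the two pieces $\frac34B\cap E$ and $F=\frac34B\setminus E$. The factor $t$ cancels, leaving
\[
\mu(B)^{1-1/Q}\nu(B)^{1/Q}\leq C\mu(E)^{1-1/Q}\nu(B)^{1/Q}+C\mu(B)^{1-1/Q}\nu(F_t)^{1/Q}.
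\]
As $t\to0$, the sets $F_t$ decrease to $\overline F$, which lies in $B\setminus E$ because $E$ is open. The lemma follows.
\end{proof}

Since $Q>1$, both exponents in Lemma~\ref{lem:key} are positive. We can therefore fix $0<\eps<1$ so that for all balls $B$ and Borel sets $E\subset B$,
\begin{equation}\label{eq:eps}
\mu(E)\leq\eps\mu(B)\quad\Longrightarrow\quad\nu(B\setminus E)>\eps\nu(B).
\end{equation}
This lets us enlarge an open set so that $\nu$ gains a definite factor, while $\mu$ gains at most a bounded one.

\begin{lemma}\label{lem:grow}
There are constants $K,\theta>1$ such that every nonempty bounded open set $U$ lies in a bounded open set $U'$ with
\[
\mu(U')\leq K\mu(U),\qquad\nu(U')\geq\theta\nu(U),\qquad\sup_{y\in U'}\dist(y,U)\leq C\mu(U)^{1/Q}.
\]
\end{lemma}

\begin{proof}
For $x\in U$, the ratio $\mu(U\cap B(x,2^j))/\mu(B(x,2^j))$ equals $1$ for all sufficiently negative integers $j$ and tends to $0$ as $j\to\infty$. Let $B_x=B(x,2^j)$, where $j$ is the least integer for which the ratio is at most $\eps$. By minimality and doubling,
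\[
c\,\mu(B_x)\leq\mu(U\cap B_x)\leq\eps\mu(B_x).
\]
In particular, the radius of $B_x$ is at most $C\mu(U)^{1/Q}$. Select disjoint balls $B_i$ among the $B_x$ with $U\subset\bigcup_i5B_i$, and set $U'=U\cup\bigcup_iB_i$. The bound on the radii gives the third assertion. The first follows from
\[
\mu(U'\setminus U)\leq\sum_i\mu(B_i)\leq C\sum_i\mu(U\cap B_i)\leq C\mu(U).
\]
For the second, \eqref{eq:eps} and the doubling property of $\nu$ give
\[
\nu(U'\setminus U)=\sum_i\nu(B_i\setminus U)\geq\eps\sum_i\nu(B_i)\geq c\sum_i\nu(5B_i)\geq c\,\nu(U).\qedhere
\]
\end{proof}

The main theorem follows by iteration.

\begin{theorem}\label{thm:main}
There is $\alpha>0$ such that
\[
\frac{\nu(E)}{\nu(B)}\leq C\Big(\frac{\mu(E)}{\mu(B)}\Big)^{\alpha}
\]
for every ball $B$ and every measurable $E\subset B$. Thus $\nu$ is absolutely continuous with respect to $\mu$, and its density is in $A_\infty$. In particular, all strong $A_\infty$--weights belong to $A_\infty$.
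\end{theorem}

\begin{proof}
By outer regularity we may assume that $E$ is open and nonempty. Let $k\geq0$ be the integer with
\[
K^{-k-1}<\mu(E)/\mu(B)\leq K^{-k},
\]
and define $U_0=E$ and $U_{j+1}=U_j'$ by Lemma~\ref{lem:grow}. Then $\mu(U_j)\leq K^{j-k}\mu(B)$, so every $y\in U_k$ satisfies
\begin{equation}\label{eq:series}
\dist(y,B)\leq C\sum_{j=0}^{k-1}\big(K^{j-k}\mu(B)\big)^{1/Q}\leq C\mu(B)^{1/Q}.
\end{equation}
Hence $U_k\subset CB$, and
\[
\theta^k\nu(E)\leq\nu(U_k)\leq\nu(CB)\leq C\nu(B).
\]
This is the claim with $\alpha=\log\theta/\log K$.
\end{proof}

\section{Other characterizations of $A_\infty$--weights}

The proof of the main theorem is now complete. In \cite{KM} it is also shown that a strong $A_\infty$--weight lies in some $A_p$. To recover this we let the two measures change places.

\begin{theorem}\label{thm:reverse}
There is $\beta>0$ such that
\[
\frac{\mu(E)}{\mu(B)}\leq C\Big(\frac{\nu(E)}{\nu(B)}\Big)^{\beta}
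\]
for every ball $B$ and every measurable $E\subset B$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}, applied to concentric balls, gives
\begin{equation}\label{eq:growth}
\nu(B(x,R))\geq c\,(R/r)^{\alpha Q}\nu(B(x,r)),\qquad0<r\leq R.
\end{equation}
In particular $\nu(X)=\infty$. The contrapositive of \eqref{eq:eps}, applied to $B\setminus E$, is \eqref{eq:eps} with $\mu$ and $\nu$ exchanged. We repeat the proofs of Lemma~\ref{lem:grow} and Theorem~\ref{thm:main} with this exchange. Both measures are doubling and have infinite mass, so only the two estimates of distances need attention.

In Lemma~\ref{lem:grow} we now have $\nu(B_x)\leq C\nu(U)$. The radii are bounded, because the centers lie in a bounded set and $\nu(X)=\infty$. By \eqref{eq:delta}, every point of $U'$ is within $\delta$--distance $C\nu(U)^{1/Q}$ of $U$.

Let $B=B(x_0,r)$. Summing these $\delta$--distances as in \eqref{eq:series}, and using \eqref{eq:delta} inside $B$, we find that $\delta(x_0,y)\leq C\nu(B)^{1/Q}$ for $y\in U_k$. Thus $\nu(B(x_0,d(x_0,y)))\leq C\nu(B)$, and \eqref{eq:growth} forces $d(x_0,y)\leq Cr$. So $U_k\subset CB$ and $\theta^k\mu(E)\leq C\mu(B)$, as required.
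\end{proof}

\begin{corollary}
The density $\omega$ of $\nu$ belongs to $A_p$ with $p=1+2/\beta$, and it satisfies the reverse H\"older inequality $(\omega^q)_B\leq C(\omega_B)^q$ with $q=1+\alpha/2$.
\end{corollary}

\begin{proof}
Let $s\geq1$. The set $\{x\in B:\omega(x)<\omega_B/s\}$ has $\nu$--measure at most $\nu(B)/s$. By Theorem~\ref{thm:reverse}, its $\mu$--measure is at most $Cs^{-\beta}\mu(B)$. Likewise, $\{x\in B:\omega(x)>s\omega_B\}$ has $\mu$--measure at most $\mu(B)/s$, and so $\nu$--measure at most $Cs^{-\alpha}\nu(B)$. Integrating these distribution functions gives
\[
\int_B(\omega_B/\omega)^{\beta/2}\dmu\leq C\mu(B),\qquad\int_B(\omega/\omega_B)^{\alpha/2}\,d\nu\leq C\nu(B),
\]
which are the two assertions.
\end{proof}

\begin{remark}
As in \cite{HK}, a weak $(1,p)$--Poincar\'e inequality with $1\leq p<Q$ is enough; that is, the average of $g$ may be replaced by its $L^p$--average. To see this, integrate over the levels before using the inequality. Let $\varphi_s$ be the function in the proof of Lemma~\ref{lem:collar} for $A=\{u<s\}$, and let $v=\int_0^h\varphi_s\,ds$. Then $v$ is Lipschitz, $0\leq v\leq h$, $v=h$ on $\frac14B$, and $v=0$ outside $B$. By \eqref{eq:levels} and Fubini's theorem, $C_0t^{-1}\nu(B(\cdot,t))^{1/Q}\chi_{\frac34B}$ is an upper gradient of $v$. The Poincar\'e inequality on $\kappa B$ now gives
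\[
t^p\mu(B)^{1-p/Q}\nu(B)^{p/Q}\leq C\int_{\frac34B}\nu(B(x,t))^{p/Q}\dmu(x)
\]
in place of \eqref{eq:coarea}. Lemma~\ref{lem:key} follows as before with $p/Q$ in place of $1/Q$, and this still implies \eqref{eq:eps}.
\end{remark}

Finally, the restriction $Q>1$ cannot be removed.

\begin{example}\label{ex:line}
The line $\R$ with Lebesgue measure is $1$--regular and supports a $(1,1)$--Poincar\'e inequality. If $d\nu=\omega\,dx$ is doubling, then $\delta(x,y)=\big|\int_x^y\omega\big|$ is a metric that satisfies \eqref{eq:delta} with $Q=1$. So every doubling weight on $\R$ is a strong $A_\infty$--weight. Fefferman and Muckenhoupt \cite{FM} constructed a doubling weight on $\R$ that is not in $A_\infty$.
\end{example}

\end{document}
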